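\documentclass[notitlepage]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\bW}{\overline{W}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\codeg}{\operatorname{codeg}}

\title{Site Percolation on Pseudo-Random Graphs Is Erd\H{o}s--R\'enyi up to a Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Keep each vertex of an $(n,d,\lambda)$-graph with probability $c/d$, where $d=o(n)$. We determine the spectral condition which forces the resulting graph, as a whole, to be a binomial random graph. Let $\rho(c)$ be the limiting maximum subgraph density of a random graph of average degree $c$. If $nd/\lambda^2\ge (n/d)^{\theta}$ for a constant $\theta>\rho(c)$, then the two graphs can be coupled to agree outside an $O(\lambda/d)$ fraction of their vertices. If also $\lambda=o(d^2/n)$, their total variation distance tends to zero. The exponent $\rho(c)$ is best possible. Consequently, site percolation on every optimally pseudo-random graph of degree $n^{a+o(1)}$, $0<a<1$, has a second sharp transition, at which the host graph becomes visible.
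\end{abstract}

\section{Introduction and Main Results}

Erd\H{o}s and R\'enyi~\cite{ER} discovered in 1960 that a random graph acquires a giant component when its average degree passes one. Much of percolation theory on finite graphs asks how far their picture survives when the randomness is confined to a fixed host graph $G=(V,E)$. In \emph{site percolation}, each vertex enters a set $V_p$ independently with probability $p$, and the object of study is $G[V_p]$.

The natural hosts for this question are the pseudo-random ones (see~\cite{KS}). We call $G$ an \emph{$(n,d,\lambda)$-graph} if it is $d$-regular, has $n$ vertices, and all its adjacency eigenvalues except the largest are at most $\lambda$ in absolute value. Bond percolation on these graphs was analysed by Frieze, Krivelevich and Martin~\cite{FKM}. For site percolation with $d=o(n)$ and $\lambda/d$ small, Krivelevich~\cite{K} located the phase transition at $p=1/d$. Diskin and Krivelevich~\cite{DK} found the asymptotic numbers of vertices and edges in the giant, and proved that it is unique, has a long cycle, and expands on large sets. Diskin, Krivelevich and Markbreit~\cite{DKM} recently showed that, for growing $d$, the other components have logarithmic order.

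Each of these results says that $G[V_p]$ shares one particular feature with the graph
\[
G^*_p:=G(|V_p|,d/n),
\]
that is, the binomial random graph with $Bin(n,p)$ vertices and edge probability $d/n$. We ask when the two models share \emph{all} their features. For graphs $H,H'$ of the same order, let $\dist(H,H')$ be the least $k$ such that they become isomorphic once $k$ vertices are deleted from each.

The answer involves the maximum subgraph density $\max_{S\neq\emptyset}e(S)/|S|$. Anantharam and Salez~\cite[Theorem 3 and the remarks after it]{AS} proved that, for a uniformly random graph with $N$ vertices and $\lfloor cN/2\rfloor$ edges, it converges in probability to a constant $\rho(c)$. Moreover, $1\le\rho(c')/\rho(c)\le c'/c$ for $c<c'$. We have $\rho(c)=1$ for $c\le1$, $\rho(c)>1$ for $c>1$, and $\rho(c)\ge c/2$.

\begin{theorem}\label{t:main}
Let $c>0$ and $\theta>\rho(c)$ be constants, let $d=o(n)$ and $p\le c/d$. Let $G$ be an $(n,d,\lambda)$-graph with
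\begin{equation}\label{e:hyp}
\frac{nd}{\lambda^2}\ge\left(\frac nd\right)^{\theta}.
\end{equation}
Then there is a coupling under which, for every $\omega=\omega(n)\to\infty$, \whp{}
\[
\dist\big(G[V_p],G^*_p\big)\le\omega\cdot\frac{\lambda}{d}\cdot\frac nd .
\]
\end{theorem}

For $p=\frac{1+\epsilon}{d}$, the regime of~\cite{DK}, it suffices that $\lambda/d\le(d/n)^{\epsilon}$. When the bound in Theorem~\ref{t:main} is less than one, the two graphs are isomorphic. This gives the following.

\begin{theorem}\label{t:tv}
In the setting of Theorem~\ref{t:main}, assume also that $\lambda=o(d^2/n)$. Then the total variation distance between $G[V_p]$ and $G_p^*$, viewed as unlabelled graphs, tends to zero.
\end{theorem}

Thus every graph property has the same probability in the two models, up to $o(1)$. This covers the cores, the diameter, the spectrum, the longest cycle and the chromatic number, whether or not their behaviour in the binomial random graph is understood. The assumption $\lambda=o(d^2/n)$ cannot be relaxed to $\lambda=O(d^2/n)$, because Alon~\cite{A} constructed triangle-free graphs satisfying the latter.

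The exponent in~\eqref{e:hyp} is also best possible. A \emph{blow-up} of a graph replaces its vertices by independent sets and its edges by complete bipartite graphs.

\begin{theorem}\label{t:conv}
Let $1<\theta<\rho(c)$ be constants, let $d=o(n)$ and $p=c/d$. Suppose that $G$ has at most $(n/d)^\theta$ vertices, or is a blow-up of such a graph. Then there is a constant $\beta>0$ such that \whp{} no graph obtained by deleting at most $\beta n/d$ vertices from $G_p^*$ is an induced subgraph of $G$.
\end{theorem}

For an \emph{optimally} pseudo-random graph, meaning $\lambda=d^{1/2+o(1)}$, we have $nd/\lambda^2=n^{1+o(1)}$. So Theorems~\ref{t:main} and~\ref{t:conv} meet. Balanced blow-ups preserve both $n/d$ and $nd/\lambda^2$, and therefore show that~\eqref{e:hyp} is tight for larger $\lambda$ too. Condition~\eqref{e:hyp} is stronger than the constant spectral ratio assumed in~\cite{DK,DKM}, and this is unavoidable: if $d=n^{o(1)}$, then Theorem~\ref{t:conv} applies to every $c>1$.

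When $\rho(c)>1$, a densest subgraph has linear size, so sprinkling shows that $\rho$ increases strictly. Hence for each $\theta>1$ there is a unique $c_\theta$ with $\rho(c_\theta)=\theta$.

\begin{theorem}\label{t:sharp}
Let $\theta>1$ and $c>0$ be constants, and let $p=c/d$. Let $G$ be an $(n,d,\lambda)$-graph with $d=n^{1-1/\theta+o(1)}$ and $\lambda=d^{1/2+o(1)}$.
\begin{enumerate}
\item If $c<c_\theta$, then some coupling has $\dist(G[V_p],G_p^*)=o(n/d)$ \whp{}. If moreover $\theta>3$, then under this coupling the graphs are \whp{} isomorphic.
\item If $c>c_\theta$, then every coupling has $\dist(G[V_p],G_p^*)=\Omega(n/d)$ \whp{}.
\end{enumerate}
\end{theorem}

For an integer $k\ge2$, the constant $c_k$ is the $k$-orientability threshold~\cite{CSW,FR}. For example, $c_2\approx3.59$, $c_3\approx5.75$ and $c_4\approx7.84$. The assumption $\lambda=o(d^2/n)$ implies~\eqref{e:hyp} with $\theta=3$. On its own, it therefore gives the conclusion of Theorem~\ref{t:tv} for all $p\le5.7/d$.

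\medskip
Total variation comparisons with the binomial random graph have been studied extensively for random geometric graphs~\cite{BDER,BBN,LMSY,MWX,DMSWX}, and also for random algebraic graphs~\cite{BB}. The closest to our setting is the work of Liu, Mohanty, Schramm and Yang~\cite{LMSY}, who treated constant average degree on the sphere. Those results use the structure of a specific latent space, while we assume only an eigenvalue bound. Counting lemmas for general sparse pseudo-random graphs, such as those in~\cite{CFZ}, concern fixed subgraphs and depend on variants of the degeneracy. For large $c$, the degeneracy of $G_p^*$ is about $2\rho(c)$, so it does not describe the true threshold. Finally, Peled~\cite{P} recently proved that $c_k$ is the threshold for generic rigidity in dimension $k$ (see also~\cite{LNPR}). We do not use his result. Rigidity did, however, suggest our guiding principle: an edge can be deduced from the others only if its ends are frozen.

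The proof has two main parts. Section~\ref{s:ent} shows that the percolated graph has nearly full entropy. If it did not, then in some subgraph every edge would be predictable from the rest. The spectral gap then forces this subgraph to reveal $\theta\log_2(n/d)$ bits about the location in $G$ of almost every one of its vertices, and it has too few edges to carry that much information. Section~\ref{s:add} turns this rough estimate into a precise comparison of the two models, using an estimate on trees from Section~\ref{s:chord}. The theorems are deduced in Section~\ref{s:end}.

Several devices have earlier sources. Comparing the models one vertex at a time follows~\cite{LMSY}. The use of the mixing lemma to confine a vertex to a small set follows Alon and R\"odl~\cite{AR}. Revealing a few random locations is the pinning idea of~\cite{M}. Our averaged potential is modelled on that of Hart and Mas-Colell~\cite{HM}, and our tree expansion is a stopped version of Penrose's~\cite{Pen}.

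We write \whp{} for ``with probability tending to one as $n\to\infty$'', and we ignore rounding where it has no effect.

\section{Auxiliary Lemmas}

\subsection{The Sampling Model}
Until the end of the proof of Theorem~\ref{t:main}, we work under its assumptions. Set
\[
M=\frac nd,\quad q=\frac1M,\quad \mu=\frac\lambda d,\quad \gamma=\frac{\theta-1}2,\quad
N=\lceil cM+M^{2/3}\rceil,\quad D=\frac{2\ln M}{\ln\ln M},\quad \ell=\Big\lceil2+\frac2\gamma\Big\rceil .
\]
Then~\eqref{e:hyp} says that $\mu\le M^{-\gamma}$. We always take $M$ to be large. Note that $C^D=M^{o(1)}$ for every constant $C>0$. Fix $\theta_0=(\rho(c)+\theta)/2>1$. Constants in $O(\cdot)$ depend only on $c$ and $\theta$, while those in $\Omega(\cdot)$ may depend on all fixed parameters.

Let $\pi$ be the uniform measure on $V$. Let $x_1,\dots,x_N$ be independent samples from $\pi$, called \emph{labels}, and write $x_S=(x_i)_{i\in S}$. Let $H$ be the graph on $[N]$ in which $ij$ is an edge when $x_ix_j\in E$. We write $A_{ij}$ for the indicator of this event.

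Define the kernels $W(x,y)=M\cdot\one_{xy\in E}$ and $\bW=W-1$. They act as integral operators on $L^2(\pi)$, and $W^j,\bW^j$ denote operator powers. Regularity and the eigenvalue bound give
\begin{equation}\label{e:op}
\bW1=0,\qquad W^j=1+\bW^j,\qquad \|\bW\|_{2\to2}\le\mu,\qquad \|\bW(x,\cdot)\|_2^2\le M .
\end{equation}
For $e=ij$, put $W_e=W(x_i,x_j)=MA_e$ and $\bW_e=W_e-1$. For a graph $F$, put $W_F=\prod_{e\in F}W_e$ and $\bW_F=\prod_{e\in F}\bW_e$.

For a graph $F$ and a vertex set $R$, let $\rk_R(F)$ be the largest number of edges in a subforest of $F$ having at most one vertex of $R$ in each component. We abbreviate $\rk_\emptyset$ to $\rk$. For a graph $h$, define
\[
\ex(h,R)=\max_{F\subseteq h}\big(e(F)-\theta\rk_R(F)\big).
\]
Let $K=c^2+c+1$. A graph on a subset of $[N]$ is \emph{tame} if its degrees are at most $D$ and their squares sum to at most $KN$. A tame graph has at most $KN$ edges, and by Cauchy--Schwarz any $\epsilon^2N$ of its vertices meet $O(\epsilon N)$ edges. A tame graph is \emph{good} if each of its subgraphs $F$ satisfies
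\begin{equation}\label{e:good}
e(F)\le\theta_0\rk(F)+N/\ln M .
\end{equation}
Both properties pass to subgraphs.

\subsection{Properties of Pseudo-Random Graphs}
We write $d(x,Y)$ for the number of neighbours of $x$ in $Y$, and $\codeg(x,x')$ for the number of common neighbours of $x$ and $x'$.

\begin{lemma}\label{l:mix}
If $Y\subseteq V$, $a>0$ and $a\ge2\pi(Y)$, then $\pi\{x:d(x,Y)\ge ad\}\le4\mu^2\pi(Y)/a^2$.
\end{lemma}
\begin{proof}
We have $d(x,Y)/d=\pi(Y)+(\bW\one_Y)(x)$ and $\|\bW\one_Y\|_2^2\le\mu^2\pi(Y)$. Apply Chebyshev's inequality.
\end{proof}

If a vertex is known to lie in a small set, then learning a random neighbour shrinks that set by almost a factor of $M$.

\begin{lemma}\label{l:refine}
Let $\epsilon>0$ and $\pi(X)\le M^{1-\theta}$. There are sets $X(y)$, $y\in V$, with $\pi(X(y))\le M^{\epsilon-\theta}$, such that each $x\in X$ lies in $X(y)$ for all but at most $2M^{-\epsilon}d$ of its neighbours $y$.
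\end{lemma}
\begin{proof}
Every $X'\subseteq X$ satisfies
\[
\sum_{x,x'\in X'}\codeg(x,x')=\sum_yd(y,X')^2\le\big(d^2\pi(X')+\lambda^2\big)|X'|\le2M^{1-\theta}d^2|X'| .
\]
By repeatedly placing last an element with the smallest codegree sum, we can order $X$ so that $\sum_{x'\le x}\codeg(x,x')\le2M^{1-\theta}d^2$ for every $x$. For a uniform neighbour $y$ of $x$, the expected position of $x$ in $X\cap N_G(y)$ is then at most $2M^{1-\theta}d=2M^{-\theta}n$. Let $X(y)$ consist of the elements of $X\cap N_G(y)$ in positions at most $M^{\epsilon-\theta}n$, and apply Markov's inequality.
\end{proof}

A path in a graph is \emph{bare} if its inner vertices have degree two in that graph.

\begin{lemma}\label{l:hom}
For $j\ge3$ we have $|\bW^j(x,y)|\le M\mu^{j-2}$. In particular, $|\bW^\ell(x,y)|\le q$. Moreover, for a graph $F$:
\begin{enumerate}
\item If $F$ has at most $k$ cycles and they are vertex-disjoint, then $\E W_F\le(1+M\mu)^k$.
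\item If $e(F)\le\rk(F)+2$, then $\E W_F\le2(1+M\mu)^2$.
\item If every subgraph of $F$ with minimum degree at least two has a bare path with $\ell$ edges, then $\E W_F\le2^{|V(F)|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first bound follows from~\eqref{e:op}, since $\bW^j(x,y)=\langle\bW(x,\cdot),\bW^{j-2}\bW(y,\cdot)\rangle$.

Deleting a vertex of degree at most one leaves $\E W_F$ unchanged. Integrating out the inner vertices of a bare path with $j\ge3$ edges costs a factor of at most $\max W^j\le1+M\mu^{j-2}$. The same holds for a $j$-cycle attached to the rest of the graph through at most one vertex.

These reductions prove Parts 1 and 3. They also prove Part 2, unless deleting vertices of degree at most one leaves $K_{2,3}$ or $K_4$ minus an edge. In these two cases $\E W_F=\E[W'(x,y)(1+\bW^2(x,y))^2]$, where $W'\in\{W,W^2\}$. Now $0\le W'\le M$, $\E W'=1$ and $\E[\bW^2(x,y)^2]\le M\mu^2$. Hence $\E W_F\le2+2M^2\mu^2$.
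\end{proof}

\subsection{Random Trees}

\begin{lemma}\label{l:tree}
For every integer $L\ge1$ and all $\eta,\xi>0$, there is $\kappa\in(0,\eta)$ such that the following holds for large $v$. In all but a $\xi^v$ fraction of the trees on a given set of $v$ vertices, every set of at most $\kappa v$ vertices has fewer than $\eta v$ vertices within distance $L$ of it.
\end{lemma}
\begin{proof}
It suffices to prove the case $L=1$ and apply it $L$ times. Let $\kappa\le\eta/4$ and $|B|\le\kappa v$. By the Pr\"ufer code, the degree sum of $B$ in a uniform tree is $|B|+Bin(v-2,|B|/v)$. So the closed neighbourhood of $B$ has at least $\eta v$ vertices with probability at most $2^v\kappa^{\eta v/2}$. Sum over the at most $2^v$ sets $B$, and take $\kappa$ small.
\end{proof}

\section{The Entropy of the Percolated Graph}\label{s:ent}

Let $Q$ denote the law of the binomial random graph with edge probability $q$, on the vertex set at hand. For $R\subseteq U\subseteq[N]$ and a graph $h$ on $U$, define
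\[
\Lambda_U(h,x_R)=\frac{P\big[H[U]=h\mid x_R\big]}{Q(h)} .
\]
The threshold in our theorems comes from the following bound.

\begin{proposition}\label{p:ent}
For every $\delta>0$ there is $\beta>0$ such that, for all $R\subseteq U\subseteq[N]$,
\[
P\Big[H[U]\text{ is tame and }\Lambda_U(H[U],x_R)>M^{\ex(H[U],R)+\delta N}\Big]\le M^{-\beta N}.
\]
\end{proposition}

Throughout this section, $\epsilon<\min(\gamma,1)/2$ is a small positive constant. Two distinct indices $i,l$ are \emph{twins} if $\codeg(x_i,x_l)\ge M^{-\epsilon}d$.

A \emph{predictor} on $I\subseteq[N]$ is a map which assigns to each $y\in V$ and $J\subseteq I$ a set $\mathcal L(y,J)\subseteq I\setminus J$ of size at most $M^{1-\epsilon}$. Given labels $x_I$, let $\partial_I(y)=\{l\in I:x_ly\in E\}$. We say that $y$ \emph{predicts} $i$ if
\[
|\partial_I(y)|\le D,\qquad i\in\partial_I(y),\qquad\text{and}\qquad i\in\mathcal L(y,J)\text{ for some }J\subseteq\partial_I(y).
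\]
We first show that the label of a predicted index lies in a very small set, which can be computed from a few labels.

\begin{lemma}\label{l:pred}
Given a predictor $\mathcal L$ on $I$, a set $B\subseteq I$ and labels $x_B$, one can define sets $X_i(y)\subseteq V$, for $i\in I$ and $y\in V$, with $\pi(X_i(y))\le M^{\epsilon-\theta}$, so that the following holds for every $x_I$. Call $(y,B)$ a \emph{failure} if $y$ predicts some $i$ which has no twin in $I$ and satisfies $x_i\notin X_i(y)$. If $y$ is uniform and $B$ independently contains each index with probability $\epsilon$, then the probability of a failure is at most $M^{-\epsilon/11}$.
\end{lemma}
\begin{proof}
Define
\[
Y_i=\{y:|\partial_B(y)|\le D\text{ and }i\in\mathcal L(y,J)\text{ for some }J\subseteq\partial_B(y)\}.
\]
Each $y$ lies in at most $2^DM^{1-\epsilon}$ of these sets. Call $i$ \emph{heavy} if $\pi(Y_i)>M^{-\epsilon/2}$. There are then at most $2^DM^{1-\epsilon/2}$ heavy indices. Put $X_i=\emptyset$ if $i$ is heavy, and otherwise put
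\[
X_i=\{x:d(x,Y_i)\ge M^{-\epsilon/5}d\}.
\]
By Lemma~\ref{l:mix}, $\pi(X_i)\le4\mu^2M^{-\epsilon/10}\le M^{1-\theta}$. Let $X_i(y)$ be the sets which Lemma~\ref{l:refine} provides for $X_i$.

Now fix $x_I$. The probability that $\partial_I(y)$ contains a heavy index is at most $2^DM^{-\epsilon/2}$. Fix an index $i$ with no twin, and let $Y_i^*\subseteq N_G(x_i)$ be the set of vertices that predict $i$. If $|Y_i^*|\le M^{-\epsilon/10}d$, then $i$ causes a failure with probability at most $qM^{-\epsilon/10}$.

Otherwise, choose a witness $J_z$ for each $z\in Y_i^*$, and let $S$ count those $z\in Y_i^*$ with $J_z\subseteq B$. Then $d(x_i,Y_i)\ge S$ and
\[
\E S\ge\epsilon^DM^{-\epsilon/10}d\ge2M^{-\epsilon/5}d .
\]
If $l\in J_z\cap J_{z'}$, then $l\ne i$ and $z'$ is a common neighbour of $x_i$ and $x_l$. Since $i$ has no twin, it follows that $\operatorname{Var}S\le d\cdot D\cdot M^{-\epsilon}d$. Chebyshev's inequality gives $P[S<M^{-\epsilon/5}d]\le M^{-\epsilon/2}$. Outside this event, either $i$ is heavy or $x_i\in X_i$. As $y$ is independent of $B$, the probability that $i$ is not heavy and causes a failure is at most $q(M^{-\epsilon/2}+2M^{-\epsilon})$.

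Summing over $i$, we get a failure probability of $O(M^{-\epsilon/10})$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:ent}}]
We use the following union bound. If each of at most $N$ successive events has conditional probability at most $M^{-a}$ given the past, then
\begin{equation}\label{e:seq}
P[\text{at least }bN\text{ of them occur}]\le2^NM^{-abN}.
\end{equation}

\emph{Step 1: predictable edges.} For $S\subseteq U$ and a graph $F$ on $S$, define the following function of $x_{R\cap S}$:
\[
Z_S(F)=1+\E\Big[\one_{H[S]\text{ tame}}\prod_{e\in F}(1+MA_e)\ \Big|\ x_{R\cap S}\Big].
\]
For $ij\notin F$, the ratio $Z_S(F+ij)/Z_S(F)$ lies in $[1,1+M]$. Degrees in a tame graph are at most $D$, so for each $j$,
\[
\sum_{i:\,ij\notin F}\left(\frac{Z_S(F+ij)}{Z_S(F)}-1\right)\le DM .
\]
Call $ij$ \emph{predictable from $(S,F)$} if the ratio is at least $M^{2\epsilon}$. For each $j$, this holds for at most $M^{1-\epsilon}$ indices $i$.

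Let $\sigma$ be an ordering of $U$. Write $I_j$ for the set of predecessors of $j$, and $S_j=I_j\cup\{j\}$. For a graph $F$ on $U$, let $\mathcal L_{\sigma,j,F}(y,J)$ be the set of $i\in I_j\setminus J$ such that $ij$ is predictable from
\[
\big(S_j,\ F[I_j]+\{jl:l\in J\}\big).
\]
Here, if $j\in R$, we use $y$ as the label of $j$. This is a predictor on $I_j$, and it is determined by $F[I_j]$ and $x_{R\cap I_j}$.

\medskip
\emph{Step 2: typical labels.} Fix $k$ with $(1-\epsilon^2/2)^k\le\epsilon$. Call $j$ \emph{bad for $(\sigma,F)$} if $(x_j,B)$ is a failure for $\mathcal L_{\sigma,j,F}$ with probability greater than $\epsilon$ over $B$. Call $x_U$ \emph{$\sigma$-bad} if $H[U]$ is tame and, for some $F\subseteq H[U]$, at least $\epsilon^2N/k$ indices are bad for $(\sigma,F)$.

To estimate the probability of this event, reveal the labels in the order $\sigma$. Build a random $F$ along the way, by keeping each newly revealed edge with probability $1/2$. By Lemma~\ref{l:pred} and Markov's inequality, each $j$ is bad with conditional probability at most $M^{-\epsilon/11}/\epsilon$. If $H[U]$ is tame, then each of its subgraphs is chosen with probability at least $2^{-KN}$. Hence~\eqref{e:seq} gives
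\[
P[x_U\text{ is }\sigma\text{-bad}]\le2^{KN}M^{-\Omega(N)}=M^{-\Omega(N)}.
\]

Next, apply Lemma~\ref{l:mix} with $Y=N_G(x_l)$. It shows that a fresh index is a twin of a given index $l$ with probability at most $4q\mu^2M^{2\epsilon}\le4qM^{-\gamma}$. Apply~\eqref{e:seq} in increasing and in decreasing order. With probability $1-M^{-\Omega(N)}$, at most $\epsilon N$ indices have a twin.

Call $x_U$ \emph{typical} if $H[U]$ is tame, at most $\epsilon N$ indices have a twin in $U$, and $x_U$ is $\sigma$-bad for at most a $1/(4k)$ fraction of the orderings. By the above and Markov's inequality,
\begin{equation}\label{e:typ}
P\big[H[U]\text{ is tame and }x_U\text{ is not typical}\big]\le M^{-\Omega(N)}.
\end{equation}
From now on we condition on $x_R$, and write
\[
\phi(F)=P\big[x_U\text{ is typical and }F\subseteq H[U]\mid x_R\big].
\]

\emph{Step 3: cores determine their labels.} Form a random set $S\subseteq U$ by choosing $u$ uniformly in $[1-\epsilon,1]$, and then keeping each index with probability $u$. For a graph $F$ on $U$, let
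\[
\Psi(F)=\E_S\log_MZ_S(F[S]).
\]
Call $F$ a \emph{core} if $\Psi(F)-\Psi(F-e)\ge3\epsilon$ for every $e\in F$. We claim that every core satisfies
\begin{equation}\label{e:core}
\phi(F)\le M^{-\theta\rk_R(F)+O(\epsilon N)}.
\end{equation}

Let $ij\in F$. The increments of $\log_MZ_S$ lie in $[0,2]$. So, with probability at least $\epsilon/2$, we have $i,j\in S$ and $ij$ is predictable from $(S,F[S]-ij)$. Say that an ordering \emph{serves} $(j,i)$ if $i\in I_j$ and $ij$ is predictable from $(S_j,F[S_j]-ij)$. Generate a uniform ordering from independent uniform times in $[0,1]$. Given that $j$ has time $u$, each other index lies in $S_j$ independently with probability $u$. Integrating over $u\in[1-\epsilon,1]$, we see that a uniform ordering serves $(j,i)$ with probability at least $\epsilon^2/2$. If $\sigma$ serves $(j,i)$, $F\subseteq H[U]$ and $H[U]$ is tame, then $x_j$ predicts $i$ under $\mathcal L_{\sigma,j,F}$.

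Fix a subforest of $F$ attaining $\rk_R(F)$, and root it so that all its vertices in $R$ are roots. Let $j(i)$ be the parent of a non-root $i$. Given orderings $\sigma_1,\dots,\sigma_k$ and a constant $C_0$, let $\mathcal X$ be the set of those $x_U$ for which there exist
\begin{itemize}
\item a set $B\subseteq U$,
\item a set $C$ of at least $\rk_R(F)-C_0\epsilon N$ non-roots, disjoint from $B$, and
\item a map $a:C\to[k]$,
\end{itemize}
such that $x_i\in X_i(x_{j(i)})$ for all $i\in C$. Here $X_i(\cdot)$ is built by Lemma~\ref{l:pred} from $\mathcal L_{\sigma_{a(i)},j(i),F}$ and from the part of $B$ that precedes $j(i)$ in $\sigma_{a(i)}$.

For fixed $(B,C,a)$, the maps $X_i(\cdot)$ depend only on $x_{R\cup B}$. Reveal first the labels outside $C$, and then those in $C$, parents before children. Each constraint holds with conditional probability at most $M^{\epsilon-\theta}$. Therefore
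\begin{equation}\label{e:X}
P[\mathcal X\mid x_R]\le(2k+2)^NM^{-(\theta-\epsilon)(\rk_R(F)-C_0\epsilon N)}.
\end{equation}

Now fix a typical $x_U$ with $F\subseteq H[U]$. Choose $\sigma_1,\dots,\sigma_k$ independently and uniformly, and put each index in $B$ independently with probability $\epsilon$. With probability at least $3/4$, at most $\epsilon^2N$ indices are bad for some $(\sigma_a,F)$. By tameness, these indices then have $O(\epsilon N)$ children. Discard these children, and all indices with a twin.

For each remaining non-root $i$, let $\sigma_{a(i)}$ be the first ordering that serves $(j(i),i)$. Discard $i$ if there is no such ordering, or if $i\in B$, or if $x_i\notin X_i(x_{j(i)})$. Each of these three reasons applies with probability at most $\epsilon$. So, with probability at least $3/4$, at most $12\epsilon N$ indices are discarded at this stage.

For a suitable $C_0=O(1)$, we conclude that $x_U\in\mathcal X$ for at least half of the choices of the orderings. Hence $\phi(F)$ is at most twice the bound in~\eqref{e:X}, which proves~\eqref{e:core}.

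\medskip
\emph{Step 4: extracting a core.} Let $Z(F)=\E_SZ_S(F[S])$. Summing over all graphs $F$ on $U$ and expanding the product, we get
\[
\sum_Fq^{e(F)}Z(F)\le(1+q)^{N^2}\big(1+2^{KN}\big)=e^{O(N)}.
\]
So the sum of $\phi(F)$ over those $F$ with $\phi(F)\le M^{-\epsilon N}q^{e(F)}Z(F)$ is $M^{-\Omega(N)}$. Together with~\eqref{e:typ}, this gives the following outside an event of probability $M^{-\Omega(N)}$: if $h=H[U]$ is tame, then every $F\subseteq h$ satisfies
\[
\Psi(F)\le\log_MZ(F)\le e(F)+\log_M\phi(F)+\epsilon N .
\]
The first inequality here is Jensen's. Choose $F\subseteq h$ maximising $\Psi(F)-3\epsilon e(F)$. Then $F$ is a core, and by~\eqref{e:core},
\[
\Psi(h)\le\Psi(F)+3\epsilon e(h)\le e(F)-\theta\rk_R(F)+O(\epsilon N)\le\ex(h,R)+O(\epsilon N).
\]
On the other hand, $Z_S(h[S])\ge M^{e(h[S])}P[H[S]=h[S]\mid x_{R\cap S}]\ge M^{e(h[S])}P[H[U]=h\mid x_R]$ for every $S$. Thus
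\[
\Psi(h)\ge(1-2\epsilon)e(h)+\log_MP\big[H[U]=h\mid x_R\big].
\]
Since $Q(h)\ge M^{-e(h)}e^{-O(N)}$, we obtain $\log_M\Lambda_U(h,x_R)\le\ex(h,R)+O(\epsilon N)$. Taking $\epsilon$ small in terms of $\delta$ finishes the proof.
\end{proof}

\section{The Chords of a Planted Tree}\label{s:chord}

Fix $t\le N$. Let $\mathcal T_v$ be the family of trees with $v$ vertices whose vertex set lies in $[t]$ and contains $t$. By Cayley's formula,
\begin{equation}\label{e:cay}
q^{v-1}|\mathcal T_v|\le q^{v-1}\binom N{v-1}v^{v-2}\le\big(e(c+1)\big)^v .
\end{equation}
Let $\Gamma\sim G(N,q)$ be independent of the labels. For a tree $T$, let $P_T$ be the measure with density $\prod_{e\in T}\frac{W_e+1}2$ with respect to $P$. It is a probability measure because $G$ is regular, and $|\bW_T|$ is at most $2^v$ times its density.

A \emph{chord} of $T$ is an edge of $H\cup\Gamma$ which lies inside $V(T)$ and is not in $T$. Let $\mathcal A(T,\eta,s)$ be the event that there is a set $A\subseteq V(T)$ with $|A|\le sM$ such that at least $\eta|V(T)|$ vertices are joined by a chord to a vertex of $A$.

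\begin{lemma}\label{l:chord}
For all $\eta,\xi\in(0,1)$ there is $s>0$ such that, for all large $v$ and $M$,
\[
\sum_{T\in\mathcal T_v}q^{v-1}P_T[\mathcal A(T,\eta,s)]\le\xi^v .
\]
\end{lemma}
\begin{proof}
Since $\xi$ is arbitrary, by~\eqref{e:cay} it suffices to show that $P_T[\mathcal A(T,\eta,s)]\le\xi^v$ for all but a $\xi^v$ fraction of the trees. Let $L=3\ell+3$, and apply Lemma~\ref{l:tree} with $2L$, $\eta/2$ and $\xi$. At most $\kappa v$ vertices have degree above $2/\kappa$. We may therefore assume that all but $\eta v/2$ vertices of $T$ have at most $D_1=(2/\kappa)^{2L+1}$ vertices within distance $2L$. All distances in this proof are measured in $T$.

Let $k=\lfloor\eta v/(8D_1)\rfloor$, and suppose that $\mathcal A(T,\eta,s)$ holds. We can greedily choose $4k$ chords $a_ib_i$ with $a_i\in A$, such that the $b_i$ are pairwise more than $2L$ apart and each has at most $D_1$ vertices within distance $2L$. Call a chord \emph{short} if its ends are at distance at most $L$, and \emph{long} otherwise. There are either $k$ short chords or $3k$ long ones.

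Fix any $k$ pairs inside $V(T)$ that are not in $T$, and let $F$ be their union with $T$. Then
\begin{equation}\label{e:pl}
P_T[\text{these pairs are chords}]\le(2q)^k\,\E\prod_{e\in F}\frac{W_e+1}2\le(2q)^k\max_{F'\subseteq F}\E W_{F'} .
\end{equation}

\emph{Short chords.} There are at most $2^vD_1^k$ ways to choose $k$ of them, and they close vertex-disjoint cycles. By~\eqref{e:pl} and Part 1 of Lemma~\ref{l:hom}, this case has probability at most $2^v(2D_1(q+\mu))^k$.

\emph{Long chords.} Draw an arc from $i$ to $j$ if $a_i$ is within distance $L$ of $b_j$. This digraph has no loops and all out-degrees are at most one, so it is $3$-colourable. We can thus keep $k$ long chords such that no $a_i$ is within distance $L$ of any $b_j$.

Let $F$ be the union of these chords with $T$, and let $F'\subseteq F$ have $u$ vertices and minimum degree at least two. If $a_ib_i\in F'$, then $F'$ contains a path of $L$ tree edges starting at $b_i$, since no other chord has an end within distance $L$ of $b_i$. These paths are disjoint, so $e(F')\le u+u/L$.

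If a component of $F'$ is a cycle, then it contains a chord, and so has more than $L$ edges. Otherwise, cutting $F'$ at its vertices of degree at least three splits its edges into at most $3(e(F')-u)\le3u/L$ segments. One of these segments has at least $L/3=\ell+1$ edges. In both cases $F'$ has a bare path with $\ell$ edges, so Part 3 of Lemma~\ref{l:hom} applies to $F$ and to its subgraphs.

There are at most $4^v(sM)^k$ choices for $A$ and the chords. By~\eqref{e:pl}, this case has probability at most $8^v(2s)^k$.

Finally, $k=\Omega(v)$ with a constant that does not depend on $s$. So the two bounds sum to at most $\xi^v$ when $s$ is small and $M$ is large.
\end{proof}

\section{Adding a Single Vertex}\label{s:add}

Write $H_t$ for the subgraph of $H$ induced by $[t]$. Consider the conditional law of the neighbourhood of $t$ in $H_t$, given $H_{t-1}$. Let $\Delta_t$ be its total variation distance from the law of a subset of $[t-1]$ which contains each index independently with probability $q$.

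\begin{proposition}\label{p:add}
Uniformly in $t\le N$, we have $\E\big[\Delta_t\one_{H_{t-1}\text{ good}}\big]=O(\mu+M^{-3/2})$.
\end{proposition}

The proof occupies the rest of this section.

\subsection{The Expansion}
Let $h$ be a graph on $[t]$ with law $Q$. We write $\E_Q$ for expectation over $h$, and $\E_x$ for expectation over the labels. Put
\[
\zeta_e=\frac{\one_{e\in h}-q}{1-q},\qquad w_e=1+\bW_e\zeta_e .
\]
Then $w_e=A_e/q$ if $e\in h$, and $w_e=(1-A_e)/(1-q)$ otherwise. In particular $w_e\ge0$, $\E_Qw_e=1$ and $\E_Q|\zeta_e|=2q$. For a set of pairs $\mathcal E$, let $w(\mathcal E)=\prod_{e\in\mathcal E}w_e$. For a vertex set $U$, let $w(U)$ be the product over all pairs in $U$. We have $\Lambda_U(h[U],x_R)=\E_x[w(U)\mid x_R]$, and the quantity to be bounded equals
\begin{equation}\label{e:goal}
\frac12\,\E_Q\Big[\one_{h[[t-1]]\text{ good}}\ \big|\E_x\big(w([t])-w([t-1])\big)\big|\Big].
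\end{equation}

We expand $w([t])$ by a breadth-first search from $t$, breaking ties by index. To \emph{process} a vertex $a$, write
\[
\prod_{b\text{ undiscovered}}w_{ab}=\sum_J\prod_{b\in J}\bW_{ab}\zeta_{ab},
\]
and in the term indexed by $J$, declare the members of $J$ to be discovered, as children of $a$. Let $m=sM$, where the constant $s\in(0,1/2)$ is chosen later. After each step, we stop if every discovered vertex has been processed, or if at least $m$ vertices have been discovered.

Different outcomes produce different search trees $T$. For each one, let $I$ be the set of processed vertices, and put $R=V(T)\setminus I$ and $U=[t]\setminus I$. The vertices of $R$ are leaves of $T$, and $R=\emptyset$ if $|V(T)|<m$. The pairs left unexpanded are those inside $U$, together with a set $\mathcal E$ of non-tree pairs which lie inside $V(T)$ and meet $I$. Thus
\[
w([t])=\sum_T\Big(\prod_{e\in T}\zeta_e\Big)\bW_T\,w(\mathcal E)\,w(U).
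\]
The one-vertex tree contributes $w([t-1])$. Since goodness passes to subgraphs,~\eqref{e:goal} is at most
\begin{equation}\label{e:sum}
\sum_{v\ge2}\ \sum_{T\in\mathcal T_v}(2q)^{v-1}\Theta(T),\qquad
\Theta(T)=\E_Q\Big[\one_{h[U]\text{ good}}\big|\E_x\big[\bW_T\,w(\mathcal E)\,w(U)\big]\big|\Big].
\end{equation}
We set $\Theta(T)=0$ for trees that do not arise. In all cases $\Theta(T)\le\E|\bW_T|\le2^v$.

\subsection{Small Trees}
Let $v\le\alpha\ln M$, where $\alpha>0$ is a small constant. Here $R=\emptyset$, so the factor $w(U)$ separates and contributes at most $1$. Order $\mathcal E$, and write
\[
w(\mathcal E)=1+\sum_e\bW_e\zeta_e+\sum_{e<f}\bW_e\zeta_e\bW_f\zeta_f\prod_{g>f}w_g .
\]
Since $\bW1=0$, we have $\E\bW_F=0$ whenever $F$ has a leaf. So the first term vanishes. In the first sum, only a pair $e$ for which $T+e$ is a cycle survives. There is at most one such pair, and then $v\ge3$ and $|\E\bW_{T+e}|\le M\mu^{v-2}$. For the second sum we use $|\bW|\le W+1$ and Part 2 of Lemma~\ref{l:hom}. Altogether,
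\[
\Theta(T)\le2\mu^{v-2}\one_{v\ge3}+v^42^{v+4}(q+\mu)^2 .
\]
By~\eqref{e:cay}, these trees contribute $O(\mu)+M^{O(\alpha)}(q+\mu)^2$ to~\eqref{e:sum}. We fix $\alpha$ so small that this is $O(\mu+M^{-3/2})$.

\subsection{Large Trees}
We will show that for every $\xi\in(0,1)$ there is $s>0$ such that, for all $v>\alpha\ln M$,
\begin{equation}\label{e:large}
\sum_{T\in\mathcal T_v}q^{v-1}\Theta(T)\le(C\xi)^v,
\end{equation}
where $C$ does not depend on $\xi$. For small $\xi$, these trees then contribute $O(M^{-2})$ to~\eqref{e:sum}, and Proposition~\ref{p:add} follows. We call a part of the sum in~\eqref{e:large} \emph{negligible} if it satisfies a bound of this form.

Let $\kappa$ be given by Lemma~\ref{l:tree} with parameters $1$, $1/(4\ell)$ and $\xi$. The exceptional trees are negligible, so we consider only the others. Their degrees are below $v/2$, and hence the stopping rule gives $v\le2m$. Set
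\[
r=\kappa v,\qquad\eta=\kappa\min(\gamma,1)/8 .
\]

A tree with $b$ leaves splits into at most $2b$ maximal bare paths. It therefore contains at least $(v-1)/\ell-2b$ edge-disjoint bare paths with $\ell$ edges. So $T$ has either $v/(4\ell)$ such paths or $v/(4\ell)$ leaves. By the choice of $\kappa$, we can fix disjoint sets $C_1,\dots,C_r$ of one of two kinds:
\begin{itemize}
\item the interiors of $r$ edge-disjoint bare paths with $\ell$ edges, or
\item $r$ single leaves with distinct neighbours.
\end{itemize}
For $B\subseteq[r]$, let $\mathcal E_B$ be the set of pairs in $\mathcal E$ which avoid $\bigcup_{a\in B}C_a$. By inclusion--exclusion,
\[
w(\mathcal E)=\sum_{B\subseteq[r]}u_B,\qquad u_B=\sum_{B'\supseteq B}(-1)^{|B'\setminus B|}w(\mathcal E_{B'}).
\]
The function $u_B$ does not involve the labels in $C_a$ for $a\in B$. Also, for every fixed choice of labels,
\begin{equation}\label{e:uB}
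\E_Q|u_B|\le2^r\,P_\Gamma\big[\text{every }C_a\text{ with }a\notin B\text{ meets a chord}\big]\le2^r .
\end{equation}
To see this, note that $w(\mathcal E_{B'})$ is the $Q$-density of the random subset of $\mathcal E$ which agrees with $H$ on $\mathcal E_{B'}$ and with $\Gamma$ elsewhere. If some $C_a$ with $a\notin B$ meets no chord, then adding $a$ to $B'$ does not change this subset. For such $\Gamma$, the signed sum of point masses cancels in pairs.

We now bound the contributions to~\eqref{e:large} of the terms $(T,B)$, in which $w(\mathcal E)$ is replaced by $u_B$.

\medskip
\emph{Case 1: $|B|<r/2$.} The event in~\eqref{e:uB} implies $\mathcal A(T,\eta,2s)$, with $A=V(T)$. So these terms contribute at most $8^vP_T[\mathcal A(T,\eta,2s)]$ to $\Theta(T)$. By Lemma~\ref{l:chord}, they are negligible if $s$ is small.

\medskip
\emph{Case 2: $|B|\ge r/2$, and the $C_a$ come from paths.} For each $a\in B$, integrating out the labels in $C_a$ produces a factor $\bW^\ell$, of absolute value at most $q$. These terms contribute at most $8^vM^{-r/2}$ to $\Theta(T)$, which is negligible.

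\medskip
It remains to treat $|B|\ge r/2$ when the $C_a$ are leaves. If one of the leaves indexed by $B$ was processed, then its label appears only in a single factor $\bW_e$, and the term vanishes. We may therefore assume that these leaves form a set $R_1\subseteq R$. In particular, $m\le v\le2m$. We split the expectation over $h$ according to $\ex(h[U],R)$.

\medskip
\emph{Case 3: $\ex(h[U],R)>\eta v$.} The contribution to $\Theta(T)$ is at most $8^vP_T[\mathcal C_T]$, where $\mathcal C_T$ is the event that $H[U]$ is good and $\ex(H[U],R)>\eta v$.

On this event, take a subgraph attaining $\ex(H[U],R)$, and delete its components that avoid $R$. By~\eqref{e:good}, we lose at most $N/\ln M=o(v)$. Let $F$ be what remains, and let $S=V(F)\setminus R$. Then $\rk_R(F)=|S|$, and
\[
\theta|S|+\frac{\eta v}2\le e(F)\le\theta_0(|S|+v)+o(v).
\]
Hence $v^+:=v+|S|\le C_1v$, where $C_1=\theta/(\theta-\theta_0)$. Use $|S|$ edges of $F$ to extend $T$ to a tree $T^+$ on $V(T)\cup S$. The other edges of $F$ are chords of $T^+$. There are at least $\eta v/2$ of them, and by~\eqref{e:good} they cover at least $\eta v/(4\theta_0)$ vertices. So $\mathcal A(T^+,\eta',2C_1s)$ holds, with $\eta'=\eta/(4\theta_0C_1)$.

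Since $A_e\le2q\cdot\frac{W_e+1}2$, it follows that
\[
P_T[\mathcal C_T]\le\sum_{T^+\supseteq T}(2q)^{v^+-v}P_{T^+}[\mathcal A(T^+,\eta',2C_1s)].
\]
Each $T^+$ has at most $2^{v^+}$ subtrees. Therefore
\[
\sum_{T\in\mathcal T_v}q^{v-1}P_T[\mathcal C_T]\le\sum_{v^+\ge v}4^{v^+}\sum_{T^+\in\mathcal T_{v^+}}q^{v^+-1}P_{T^+}[\mathcal A(T^+,\eta',2C_1s)].
\]
By Lemma~\ref{l:chord}, this is at most $\xi^v$ if $s$ is small. We now fix $s$ to satisfy the requirements of Cases 1 and 3.

\medskip
\emph{Case 4: $\ex(h[U],R)\le\eta v$.} Let $R_2=R\setminus R_1$ and $T'=T-R_1$. Let $f:R_1\to I$ be the injection sending each leaf to its parent, and put $y_b=x_{f(b)}$. Define
\[
g(y,x_{R_2})=\E_Q\bigg[\one_{h[U]\text{ good},\ \ex(h[U],R)\le\eta v}\ \Big|\E_{x_{R_1}}\Big[\Lambda_U(h[U],x_R)\prod_{b\in R_1}\bW(y_b,x_b)\Big]\Big|\bigg].
\]
By~\eqref{e:uB}, the term $(T,B)$ contributes at most $2^r\E_x[|\bW_{T'}|\,g]$ to $\Theta(T)$. Note that $g\le2^r$, and that $g$ depends on $(I,R_1,R_2,f)$ but not on the edges of $T'$.

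Apply Proposition~\ref{p:ent} with $\delta=\eta s/(c+1)$, so that $\delta N\le\eta v$, and let $\beta$ be the resulting constant. Split $\Lambda_U$ into the part where it is at most $M^{2\eta v}$ and the remainder. To the first part we apply the bound $\|\bW^{\otimes R_1}\|_{2\to2}\le\mu^{r/2}$, recalling that the $y_b$ are independent and uniform. On the event in the definition of $g$, the remainder has expectation at most $M^{-\beta N}$, by Proposition~\ref{p:ent}. Since $\E_y|\bW(y,x)|\le2$, we get
\begin{equation}\label{e:g}
\E_xg\le\mu^{r/2}M^{2\eta v}+2^rM^{-\beta N}\le M^{-2\eta v}+2^rM^{-\beta N}.
\end{equation}

It remains to account for the weight $|\bW_{T'}|$. Let $\nu=\min(\eta,\beta)/6$. Let $\mathcal D$ be the event that at least $\nu v$ vertices of $H[I\cup R_2]$ have degree above $M^\nu$. At most $4vM^{-\nu}$ vertices have degree above $M^\nu/2$ in $T$. So on $\mathcal D$, at least $\nu v/2$ vertices each meet at least $M^\nu/2$ chords. A random subset of $V(T)$ of density $M^{-\nu/2}$ has, with positive probability, size $o(M)$ and a chord to each of these vertices. Thus $\mathcal D\subseteq\mathcal A(T,\nu/2,s')$ for every constant $s'>0$, once $M$ is large. Since $\E_x[|\bW_{T'}|\,g\one_{\mathcal D}]\le4^vP_T[\mathcal D]$, Lemma~\ref{l:chord} shows that the contribution of $\mathcal D$ is negligible.

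Outside $\mathcal D$, we first sum over $T'$, keeping $(I,R_1,R_2,f)$ and the labels fixed. A tree rooted at $t$ is specified by choosing a parent for every other vertex. As $q|\bW_e|\le A_e+q$ and $vq\le1$, we obtain
\[
\sum_{T'}q^{e(T')}|\bW_{T'}|\le\prod_{b\in I\cup R_2}\big(\deg_{H[I\cup R_2]}(b)+1\big)\le(2M^\nu)^vv^{\nu v}\le M^{3\nu v}.
\]
There are at most $4^N$ triples $(I,R_1,R_2)$, and for each one $\sum_fq^{|R_1|}\le(vq)^{|R_1|}\le1$. By~\eqref{e:g}, the remaining contribution to~\eqref{e:large} is at most
\[
2^r4^NM^{3\nu v}\big(M^{-2\eta v}+2^rM^{-\beta N}\big)=M^{-\Omega(N)},
\]
where we used $sM\le v\le N$. This is negligible. We have proved~\eqref{e:large}, and with it Proposition~\ref{p:add}. \qed

\section{The Coupling and Its Threshold}\label{s:end}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:main}}]
We construct $H$ and $H'\sim G(N,q)$ together, one vertex at a time. At step $t$, we couple the two neighbourhoods of $t$ in $[t-1]$ optimally, so that they differ with conditional probability $\Delta_t$. Both graphs then have the correct law. Afterwards, we draw the labels from their conditional law given $H$.

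Let $Y$ count the steps $t$ at which the neighbourhoods differ and $H_{t-1}$ is good. By Proposition~\ref{p:add},
\[
\E Y=O(M\mu+M^{-1/2}).
\]
The following statements hold \whp{}.
\begin{enumerate}
\item $Y\le N/\ln^3M$.
\item All degrees in $H$ are at most $D$.
\item The squared degrees of $H'$ sum to at most $(K-\frac12)N$.
\item Every $F\subseteq H'$ has $e(F)\le\theta_0\rk(F)+N^{3/4}$.
\end{enumerate}
The first follows from Markov's inequality. The second follows from a union bound, since each degree has law $Bin(N-1,q)$. The third is standard, the sum being $(c^2+c+o(1))N$.

For the fourth, couple $H'$ with a uniform graph having $\lfloor cN/2\rfloor$ edges, so that \whp{} they differ in $O(N^{2/3})$ edges. Since $\theta_0>\rho(c)$, there is a constant $u_0$ such that \whp{} every subgraph of the uniform graph on $u\ge u_0$ vertices has at most $\theta_0(u-1)$ edges. Also, \whp{} deleting $\ln N$ edges destroys all its cycles shorter than $u_0$. After this deletion, every connected subgraph $F$ has $e(F)\le\theta_0\rk(F)$, and the statement follows.

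Assume that all four statements hold. We show by induction that every $H_t$ is good. If $H_{t-1}$ is good, then so are the earlier graphs, and $Y$ counts every disagreement up to step $t$. Hence at most $DY\le N/\ln^2M$ edges of $H_t$ are missing from $H'$. These edges add at most $4DN/\ln^2M=o(N)$ to the sum of the squared degrees. So $H_t$ is tame and satisfies~\eqref{e:good}. Consequently, \whp{} $H$ and $H'$ are equal after $Y$ vertices are deleted.

Finally, let $N'\sim Bin(n,p)$ be independent of everything else. Then $N'\le N$ \whp{}. (If $N'>N$, we couple the two models arbitrarily.) Go through $x_1,\dots,x_{N'}$ in order, and replace each label that has already been used by a uniformly random unused vertex. The resulting set is distributed as $V_p$ given $|V_p|=N'$, and the first $N'$ vertices of $H'$ span $G(N',q)$. The number $Y'$ of replacements satisfies $\E Y'\le N^2/n=O(M/d)=O(M\mu)$, because $\lambda\ge1$.

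Thus \whp{} $\dist(G[V_p],G_p^*)\le Y+Y'$. If $M\mu\ge M^{-1/2}$, then Markov's inequality gives $Y+Y'\le\omega M\mu$ \whp{}. Otherwise $\E[Y+Y']=o(1)$, and $Y+Y'=0$ \whp{}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:tv}}]
Here $M\mu=o(1)$. Apply Theorem~\ref{t:main} with $\omega=(M\mu)^{-1/2}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:conv}}]
As before, let $M=n/d$. Let $G$ be a blow-up of $G_0$, possibly $G_0$ itself, where $|V(G_0)|\le M^\theta$. Fix $\theta'\in(\theta,\rho(c))$.

A uniform graph with $cM$ vertices and average degree $c$ \whp{} has a non-empty set $S$ spanning at least $\theta'|S|$ edges. Since $\theta'>1$, the usual first moment bound shows that \whp{} every such set has size $\Omega(M)$. This graph can be coupled with $G_p^*$ so that they differ in $o(M)$ vertices and edges. Hence, for some constant $b>0$, \whp{} $G_p^*$ has a set $S$ spanning at least $\theta|S|+2bM$ edges. The squared degrees of $G_p^*$ \whp{} sum to $O(M)$. So, for small $\beta$, deleting any $\beta M$ vertices removes at most $bM$ edges.

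Suppose that the graph left after such a deletion is an induced subgraph of $G$. Then there are a set $S'$ and a map $\psi:S'\to V(G_0)$ such that the graph $\{ij:\psi(i)\psi(j)\in E(G_0)\}$ has at least $\theta|S'|+bM$ edges and is contained in $G_p^*$. Condition on $|V_p|\le2cM$. There are at most $2^{2cM}$ sets $S'$, and at most $M^{\theta|S'|}$ maps for each. A given pair $(S',\psi)$ succeeds with probability at most $M^{-\theta|S'|-bM}$. The total probability is therefore at most $2^{2cM}M^{-bM}=o(1)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:sharp}}]
Both $n$ and $nd/\lambda^2$ equal $(n/d)^{\theta+o(1)}$, and $\lambda n/d^2=(n/d)^{(3-\theta)/2+o(1)}$. Choose a constant strictly between $\theta$ and $\rho(c)$. Using it as the exponent, apply Theorem~\ref{t:main} if $c<c_\theta$, and Theorem~\ref{t:conv} if $c>c_\theta$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} N. Alon, Explicit Ramsey graphs and orthonormal labelings, \emph{Electron. J. Combin.} 1 (1994).
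\bibitem{AR} N. Alon and V. R\"odl, Sharp bounds for some multicolor Ramsey numbers, \emph{Combinatorica} 25 (2005).
\bibitem{AS} V. Anantharam and J. Salez, The densest subgraph problem in sparse random graphs, \emph{Ann. Appl. Probab.} 26 (2016), 305--327.
\bibitem{BB} K. Bangachev and G. Bresler, Random algebraic graphs and their convergence to Erd\H{o}s--R\'enyi, \emph{Random Structures Algorithms} 66 (2025).
\bibitem{BBN} M. Brennan, G. Bresler and D. Nagaraj, Phase transitions for detecting latent geometry in random graphs, \emph{Probab. Theory Related Fields} 178 (2020).
\bibitem{BDER} S. Bubeck, J. Ding, R. Eldan and M. R\'acz, Testing for high-dimensional geometry in random graphs, \emph{Random Structures Algorithms} 49 (2016).
\bibitem{CSW} J. Cain, P. Sanders and N. Wormald, The random graph threshold for $k$-orientability and a fast algorithm for optimal multiple-choice allocation, \emph{Proc. SODA} (2007).
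\bibitem{CFZ} D. Conlon, J. Fox and Y. Zhao, Extremal results in sparse pseudorandom graphs, \emph{Adv. Math.} 256 (2014).
\bibitem{DK} S. Diskin and M. Krivelevich, Site percolation on pseudo-random graphs, \emph{Random Structures Algorithms} 63 (2023).
\bibitem{DKM} S. Diskin, M. Krivelevich and I. Markbreit, Supercritical site percolation on regular graphs, arXiv:2603.19038.
\bibitem{DMSWX} H. Du, C. Mao, N. Sun, Y. Wu and J. Xu, Sharp detection thresholds for random geometric graphs with polynomial average degrees, arXiv:2610.08517.
\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, On the evolution of random graphs, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5 (1960).
\bibitem{FR} D. Fernholz and V. Ramachandran, The $k$-orientability thresholds for $G_{n,p}$, \emph{Proc. SODA} (2007).
\bibitem{FKM} A. Frieze, M. Krivelevich and R. Martin, The emergence of a giant component in random subgraphs of pseudo-random graphs, \emph{Random Structures Algorithms} 24 (2004).
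\bibitem{HM} S. Hart and A. Mas-Colell, Potential, value, and consistency, \emph{Econometrica} 57 (1989).
\bibitem{K} M. Krivelevich, The phase transition in site percolation on pseudo-random graphs, \emph{Electron. J. Combin.} 23 (2016).
\bibitem{KS} M. Krivelevich and B. Sudakov, Pseudo-random graphs, in \emph{More Sets, Graphs and Numbers}, Springer, 2006.
\bibitem{LNPR} A. Lew, E. Nevo, Y. Peled and O. Raz, Sharp threshold for rigidity of random graphs, \emph{Bull. London Math. Soc.} 55 (2023).
\bibitem{LMSY} S. Liu, S. Mohanty, T. Schramm and E. Yang, Testing thresholds for high-dimensional sparse random geometric graphs, \emph{Proc. STOC} (2022).
\bibitem{MWX} C. Mao, Y. Wu and J. Xu, Random geometric graphs with smooth kernels: sharp detection threshold and a spectral conjecture, arXiv:2602.14998.
\bibitem{M} A. Montanari, Estimating random variables from random sparse observations, \emph{European Trans. Telecomm.} 19 (2008).
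\bibitem{P} Y. Peled, On the $d$-rigidity phase transition in random graphs, arXiv:2605.25711.
\bibitem{Pen} O. Penrose, Convergence of fugacity expansions for classical systems, in \emph{Statistical Mechanics: Foundations and Applications}, Benjamin, 1967.
\end{thebibliography}
\end{document}
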